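\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Uncertainty principle for $\F_p^n$]{An uncertainty principle for vector spaces over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $f:\F_p^n\to\C$ be non-zero, and let $S$ and $X$ be the supports of $f$ and of its Fourier transform. Writing $r(E)$ for the least degree of polynomials over $\F_p$ which interpolate all functions on $E$, we prove the sharp inequality
$$ r(S)+r(X)\geq n(p-1). $$
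For $n=1$ this is the inequality $|S|+|X|\geq p+1$ of Bir\'o and Tao. For $n=2$ and $p\geq5$ we also show that if $|S|+|X|\leq\frac29p^2$ and $|S||X|\leq\frac49p^3$, then $f$ is a combination of characters restricted to a few lines, and both supports fill most of a few lines. This proves a conjecture of Bir\'o and Lev in that range, and answers their question on the product $|S||X|$. A function supported on a conic shows that the conjecture is false without a restriction on the range.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and put $\zeta:=e^{-2\pi i/p}$. For a function $f:\F_p^n\to\C$ we define
$$ \hat f(\xi):=\sum_{x\in\F_p^n}f(x)\zeta^{x\cdot\xi},\qquad S:=\supp(f),\qquad X:=\supp(\hat f). $$
If $f\neq0$, the classical \emph{uncertainty principle} \cite{ds} gives $|S||X|\geq p^n$, and a character restricted to an affine subspace attains this bound. In dimension one, Bir\'o and Tao \cite{tao} independently obtained the much stronger inequality
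\begin{equation}\label{tao}
|S|+|X|\geq p+1,
\end{equation}
which is equivalent to Chebotar\"ev's theorem that no minor of the Fourier matrix of order $p$ vanishes. Tao also showed that all pairs of non-empty sets obeying \eqref{tao} occur. Variants are known for functions with symmetry \cite{gkk} and for certain composite orders \cite{loukaki}.

Meshulam \cite{meshulam} extended \eqref{tao} to all finite abelian groups by induction, and his method determines the least possible $|X|$ when $|S|$ is bounded by a given number; see \cite{dvb}, \cite{bg}. A further improvement in $\F_p^n$ therefore has to involve the shape of the supports. For $n=2$, Bir\'o and Lev \cite[Conjecture 1]{bl} conjectured that for every integer $1\leq k\leq p$ one has
\begin{equation}\label{bl}
\frac{\min(|S|,|X|)}{k}+\frac{\max(|S|,|X|)}{p+1-k}\geq p+1,
\end{equation}
unless $S$ or $X$ is a dense subset of a union of a small number of lines. They suggested that it might be enough to exclude sets covered by fewer than $\min(k,p+1-k)$ lines. They settled the case $k=p-1$, and the case $k=2$ for rational-valued $f$. They also proved, with explicit exceptions, that $|S||X|\geq3p(p-2)$, and that if the smaller support has at most $(1-\varepsilon)kp$ points, then the larger one has at least $\varepsilon p^{3/2}$ points when $k=2$, and at least $\frac16\varepsilon p^{4/3}$ points when $k=3$. They left open whether a bound $|S||X|\leq Cp^2$, with $C$ arbitrary, forces one support to be covered by a number of lines depending only on $C$.

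We shall measure a set $E\subseteq\F_p^n$ by its \emph{interpolation degree} $r(E)$. This is the least $d$ such that every function $E\to\F_p$ is the restriction of a polynomial over $\F_p$ of total degree at most $d$; we put $r(\emptyset):=-1$. It is monotone in $E$ and invariant under invertible affine maps. When $n=1$ we have $r(E)=|E|-1$, so the following theorem contains \eqref{tao}.\footnote{For $p=2$ the number $r(E)$ is at most the VC-dimension of $E$: if a set $I$ of coordinates is not shattered, then some $\prod_{i\in I}(x_i-c_i)$ vanishes on $E$. Thus the theorem also contains the inequality $\mathrm{VC}(S)+\mathrm{VC}(X)\geq n$, proved for Boolean functions by Chang and Fang \cite{cf}.}

\begin{theorem}\label{main}
If $f:\F_p^n\to\C$ is non-zero, then
$$ r(S)+r(X)\geq n(p-1). $$
Conversely, any two non-negative integers with sum $n(p-1)$ are equal to $r(S)$ and $r(X)$ for some $f$.
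\end{theorem}

In the plane this leads to bounds on cardinalities. The first is additive, like \eqref{tao}.

\begin{theorem}\label{additive}
Let $p\geq5$ and let $f:\F_p^2\to\C$ be non-zero. If no line contains more than $p/2$ points of $S$, then
$$ 3|S|+|X|\geq\tfrac12p^2+2p. $$
On the other hand, there is an $f$ with $3|S|+|X|=\frac12p^2+3p+\frac52$ for which no three points of $S$ are collinear.
\end{theorem}

The second makes no assumption on the shape of the supports. Call two lines $\ell=x_0+H$ and $\ell'=\xi_0+H'$ \emph{orthogonal} if $H'=H^\perp$, and in that case put
$$ \varphi_{\ell,\ell'}(x):=1_\ell(x)\zeta^{-x\cdot\xi_0},\qquad\text{so that}\qquad
\hat\varphi_{\ell,\ell'}(\xi)=p\,1_{\ell'}(\xi)\zeta^{x_0\cdot(\xi-\xi_0)}. $$
Up to a scalar, this function depends only on the two lines.

\begin{theorem}\label{structure}
Let $p\geq5$, let $f:\F_p^2\to\C$ be non-zero, and suppose that
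\begin{equation}\label{range}
|S|+|X|\leq\tfrac29p^2\qquad\text{and}\qquad|S||X|\leq\tfrac49p^3.
\end{equation}
Then there are a set $\cL$ of $a$ lines covering $S$ and a set $\cM$ of $b$ lines covering $X$, with $a+b<p/3$, such that
\begin{itemize}
\item[(i)] $f$ is a linear combination of the $\varphi_{\ell,\ell'}$ with $\ell\in\cL$ and $\ell'\in\cM$ orthogonal;
\item[(ii)] each line of $\cL$ contains at least $p+2-a-b$ points of $S$ lying on no other line of $\cL$, and likewise for $\cM$ and $X$;
\item[(iii)] $|S|\geq(a-1)(p+2-a)$ and $|X|\geq(b-1)(p+2-b)$.
\end{itemize}
\end{theorem}

Thus the classification, which in \cite{bl} reaches products $|S||X|$ of order $p^2$, continues up to order $p^3$. At the end of the paper we deduce the conjecture of Bir\'o and Lev in the range \eqref{range}, and disprove it in general. We also show that the pair of constants $(\frac29,\frac49)$ cannot be replaced by $(\frac14+\varepsilon,\frac34)$.

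The idea behind these results is that $\zeta$ is $p$-adically close to $1$, so that $\zeta^{x\cdot\xi}$ behaves like an exponential series in the small parameter $\zeta-1$. If $r(S)$ is small, then $f$ has a $p$-adically large moment of low order. The leading term of $\hat f$ is then a polynomial of low degree, and this polynomial must vanish outside $X$. A symmetric form of the same argument turns lines in $S$ into differential equations and lines in $X$ into algebraic equations, whose common solutions can be counted.

We begin with some linear algebra. A multi-index $\alpha$ is \emph{reduced} if it lies in $\{0,\ldots,p-1\}^n$, and we use the convention $0^0=1$. A non-zero function $\mu:\F_p^n\to\F_p$ is a unique combination of monomials with reduced exponents, and $\deg\mu$ denotes the degree of this polynomial. Let $\ord\mu$ be the least degree of a polynomial $F$ with $\sum_x\mu(x)F(x)\neq0$. The next lemma is the usual duality of Reed--Muller codes.

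\begin{lemma}\label{duality}
We have $\ord\mu+\deg\mu=n(p-1)$. If $E$ is non-empty, then $r(E)$ is the largest value of $\ord\mu$ over non-zero $\mu$ supported in $E$. If $n=2$, then $r(E)\leq p-2+|E|/p$.
\end{lemma}

\begin{proof}
The sum $\sum_{t\in\F_p}t^k$ is non-zero exactly when $k$ is a positive multiple of $p-1$. Hence every polynomial of degree less than $n(p-1)$ sums to zero over $\F_p^n$, and $\ord\mu\geq n(p-1)-\deg\mu$. If $x^\alpha$ is a monomial of top degree in $\mu$, then it is the only monomial of $\mu$ contributing to $\sum_x\mu(x)\prod_ix_i^{p-1-\alpha_i}$, so equality holds.

Polynomials of degree at most $d$ fail to give all functions on $E$ exactly when some non-zero $\mu$ supported in $E$ is orthogonal to them. This is the second claim. Finally let $n=2$; we may assume that $r:=r(E)\geq p-1$. Then $E$ supports a non-zero polynomial of degree $2p-2-r$. It has at most $p(2p-2-r)$ zeroes by the Schwartz--Zippel lemma, so $|E|\geq p(r-p+2)$.
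\end{proof}

For $A,B\subseteq\F_p^n$, let $V(A,B)$ be the space of functions supported in $A$ whose transform is supported in $B$. It is defined by linear equations over $\Q(\zeta)$, so its dimension does not change if $\C$ is replaced by another field containing $\Q(\zeta)$. We shall use $K:=\Q_p(\zeta)$. This field has uniformizer $\pi:=\zeta-1$ and residue field $\F_p$. We normalize its valuation by $v(\pi)=1$, so that $v(p)=p-1$, and denote residues by a bar.

For $t\in\F_p$ let $[t]\in\Z_p$ be the Teichm\"uller lift, which obeys $[t]^p=[t]$ and $[st]=[s][t]$; we apply it to vectors coordinatewise. The Vandermonde matrix $([t]^k)_{t\in\F_p,\,0\leq k<p}$ and its tensor powers are invertible over $\Z_p$. Therefore each function $\F_p^n\to K$ is a unique combination of the $[x]^\alpha$ with $\alpha$ reduced, and the least valuation of its coefficients equals the least valuation of its values. Likewise the moments
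$$ M_\alpha:=\sum_xf(x)[x]^\alpha $$
of a function $f:\F_p^n\to K$, taken over reduced $\alpha$, have the same least valuation as the values of $f$.

\begin{lemma}\label{gauss}
There are $\gamma_\alpha\in K$ with $\gamma_\alpha\equiv\pi^{|\alpha|}/\alpha!\pmod{\pi^{|\alpha|+1}}$ such that every $f:\F_p^n\to K$ satisfies
$$ \hat f(\xi)=\sum_{\alpha\ \mathrm{reduced}}c_\alpha[\xi]^\alpha,\qquad\text{where } c_\alpha:=\gamma_\alpha M_\alpha. $$
\end{lemma}

This is a form of Stickelberger's congruence for Gauss sums, which is a standard tool for bounding degrees, for example of bent functions \cite{hou}. Reduction modulo $\pi$ underlies the proofs of \eqref{tao} in \cite{tao} and \cite{frenkel}. Recently Li \cite{li} used an expansion in $\pi$ to obtain sharp bounds for functions supported on a parabola; for those particular supports the bounds of \cite{li} are stronger than Theorem \ref{additive}.

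\begin{proof}
Write $\zeta^t=\sum_{k<p}\gamma_k[t]^k$. For $j<p$ the polynomial $\binom zj$ lies in $\Z_p[z]$, so for $t=0,\ldots,p-1$ we have
$$ \zeta^t=\sum_{j<p}\binom tj\pi^j\equiv\sum_{j<p}\binom{[t]}j\pi^j\pmod{p\pi}. $$
Since $v(p\pi)=p$, comparing coefficients gives $\gamma_k\equiv\pi^k/k!\pmod{\pi^{k+1}}$. Now put $\gamma_\alpha:=\prod_i\gamma_{\alpha_i}$ and expand $\zeta^{x\cdot\xi}=\prod_i\zeta^{x_i\xi_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $V(S,X)\neq0$, we may replace $f$ by a non-zero $K$-valued element of $V(S,X)$, keeping the sets $S$ and $X$ fixed. Scale it so that the least valuation of its values is $0$, and let $m:=\ord\bar f$. By Lemma \ref{duality} we have $r(S)\geq m$.

All the moments of $f$ are integral, and $M_\alpha$ is a unit for some reduced $\alpha$ with $|\alpha|=m$. By Lemma \ref{gauss} we have $v(c_\alpha)\geq|\alpha|$ for every $\alpha$, while $e:=\min_\alpha v(c_\alpha)\leq m$. Hence the residue of $\pi^{-e}\hat f$ is a non-zero function of degree at most $m$. It is supported in $X$, so Lemma \ref{duality} gives $r(X)\geq n(p-1)-m$.

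For the converse, write the first of the two integers as $d_1+\ldots+d_n$ with $0\leq d_i\leq p-1$. By linear algebra there is a non-zero $f_i$ on $\F_p$, supported on at most $d_i+1$ points, whose transform has at least $d_i$ zeroes. For $f:=f_1\otimes\ldots\otimes f_n$, Lagrange interpolation on product sets gives $r(S)\leq\sum d_i$ and $r(X)\leq\sum(p-1-d_i)$. The first part forces equality in both.
\end{proof}

From now on $n=2$ and $p\geq5$, unless we say otherwise. Our next aim is to show that a set of large interpolation degree is either large or has many collinear points. This takes two facts about plane curves. In both of them polynomials have coefficients in the algebraic closure $\overline{\F}_p$; extending scalars does not affect interpolation degrees.

\begin{lemma}\label{curve}
An irreducible polynomial $F(x,y)$ of degree $s$, where $2\leq s<p$, has at most $s(s+p-1)/2$ zeroes in $\F_p^2$.
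\end{lemma}

This is a theorem of St\"ohr and Voloch \cite{sv}, whose argument we recall.

\begin{proof}
Put $G:=(x^p-x)F_x+(y^p-y)F_y$. At a zero of $F$ in $\F_p^2$ the polynomial $F+G$ vanishes to second order, so $F$ and $G$ have intersection multiplicity at least two there. By B\'ezout's theorem it suffices to show that $F$ does not divide $G$.

Suppose that it does. Since $F$ is irreducible and $2\leq s<p$, we have $F_y\neq0$. Choose a point $(x_0,y_0)$ of the curve over $\overline{\F}_p$ at which $F_y$ does not vanish, and expand $y$ as a power series in $x-x_0$. Then $y^p-y=(x^p-x)y'$, and differentiation gives $y''=0$. So $y$ is linear modulo $(x-x_0)^p$, and the tangent line meets the curve with multiplicity at least $p>s$. That line is then a component of the curve, a contradiction.
\end{proof}

\begin{lemma}\label{cb}
Let $\rho\geq2$ be an integer, and let $E$ be the support of a non-zero $\mu:\F_p^2\to\F_p$ with $\ord\mu\geq\rho-2$. Let $t$ be the least degree of a non-zero polynomial vanishing on $E$. Then $|E|\geq t(\rho-t)$ if $2t<\rho$, and $|E|\geq\lfloor\rho^2/4\rfloor$ otherwise.
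\end{lemma}

Estimates of this Cayley--Bacharach type go back to Ellia and Peskine \cite{ep}. We give a direct proof from the following standard consequence of the Hilbert function of a complete intersection (see \cite{egh}): if two coprime polynomials in two variables have degrees at most $d_1,d_2\geq1$, then every function on their common zero set is the restriction of a polynomial of degree at most $d_1+d_2-2$.

\begin{proof}
Let $\eta(i)$ be the dimension of the space of restrictions to $E$ of polynomials of degree at most $i$. Thus $\eta(i)=\binom{i+2}2$ for $-1\leq i<t$. The bilinear form $\sum_x\mu(x)F(x)G(x)$ is non-degenerate on functions on $E$, so
\begin{equation}\label{orth}
\eta(i)+\eta(j)\leq|E|\qquad\text{whenever }i+j=\rho-3.
\end{equation}
If $2t\geq\rho$, the claim follows by taking $i=\lfloor(\rho-3)/2\rfloor$ and $j=\lceil(\rho-3)/2\rceil$.

Suppose that $2t<\rho$, and put $k:=\rho-1-t\geq t$. Let $W$ be the space of polynomials of degree at most $k$ vanishing on $E$, and let $F\in W$ have degree $t$. Let $G$ be the greatest common divisor of $W$, of degree $s$. We claim that $s=t$. If $s<t$, then $G\mu\neq0$ by the minimality of $t$. For generic $F_1\in W$ the polynomials $F/G$ and $F_1/G$ are coprime, and both vanish on the support of $G\mu$. Every function on that support is therefore given by a polynomial of degree at most $(t-s)+(k-s)-2=\rho-3-2s$. But $G\mu$ is orthogonal to all polynomials of degree at most $\rho-3-s$, a contradiction.

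Hence $W$ consists of the multiples of $F$ of degree at most $k$, and \eqref{orth} gives
$$ |E|\geq\eta(k)+\eta(t-2)=\binom{k+2}2-\binom{k-t+2}2+\binom t2=t(\rho-t), $$
as required.
\end{proof}

\begin{corollary}\label{rich}
Let $E\subseteq\F_p^2$, let $\rho$ be an integer with $2\leq\rho\leq\min(r(E)+2,2p-3)$, and let $T\geq(p+\rho)/3$ be real. If no line contains more than $T$ points of $E$, then $|E|\geq T(\rho-T)$.
\end{corollary}

\begin{proof}
By Lemma \ref{duality} we may shrink $E$ to a set as in Lemma \ref{cb}. Since $\rho\leq2p-3$ we have $T\geq(\rho+1)/2$, and so $T(\rho-T)\leq\lfloor\rho^2/4\rfloor$. We may thus assume that $2t<\rho$, and in particular that $t<p$.

Factor a polynomial of degree $t$ vanishing on $E$ into irreducibles. A linear factor vanishes at no more than $T$ points of $E$. By Lemma \ref{curve}, a factor of degree $s\geq2$ vanishes at no more than $s(p+t-1)/2$ of them. Therefore
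$$ t(\rho-t)\leq|E|\leq t\max\big(T,(p+t-1)/2\big). $$
The inequality $\rho-t\leq(p+t-1)/2$ implies $3(\rho-t)<p+\rho$. So in either case $\rho/2<\rho-t\leq T$, and it follows that $t(\rho-t)\geq T(\rho-T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Put $\rho:=r(S)+2$. Counting along parallel lines gives $|S|\leq p(p-1)/2$, so $\rho\leq(3p-1)/2\leq2p-3$ by Lemma \ref{duality}. If $\rho\geq p/2$, then Corollary \ref{rich} with $T=(p+\rho)/3\geq p/2$ gives $|S|\geq p(2\rho-p)/6$. Hence $\rho\leq p/2+3|S|/p$ in all cases. By Theorem \ref{main} and Lemma \ref{duality},
$$ 2p-2\leq r(S)+r(X)\leq\Big(\frac p2+\frac{3|S|}p-2\Big)+\Big(p-2+\frac{|X|}p\Big), $$
which is the desired inequality.

For the example we identify the plane with $\F_{p^2}$ and replace $x\cdot\xi$ by the trace of $x\xi$, which only changes $X$ by a linear bijection. The conic $\Gamma:=\{x:x^{p+1}=1\}$ is a cyclic group of order $p+1$, and has no three collinear points. Let $f$ equal the character $\chi$ of order two on $\Gamma$, and zero elsewhere. Then $\hat f(0)=0$. For $\xi\neq0$, the substitution $x\mapsto x^p\xi^{p-1}$ preserves both $\Gamma$ and the trace of $x\xi$, so that
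$$ \hat f(\xi)=\chi(\xi^{p-1})\hat f(\xi). $$
(This is the symmetry which makes half of all Sali\'e sums vanish.) Since $\xi\mapsto\xi^{p-1}$ maps onto $\Gamma$, we get $|X|\leq(p^2-1)/2$. The set $X$ is invariant under multiplication by $\Gamma$, and also by $\F_p^\times$, by Galois conjugation, because $f$ is rational-valued. The group $\Gamma\F_p^\times$ has order $(p^2-1)/2$, and $X$ is non-empty. Hence
\begin{equation}\label{conic}
|S|=p+1,\qquad|X|=(p^2-1)/2,
\end{equation}
which completes the proof.
\end{proof}

For Theorem \ref{structure} we need an upper bound on the dimension of $V(A,B)$. Let
$$ R:=\F_p[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p). $$
This graded algebra is unchanged by linear changes of variables, and the partial derivatives $\partial=(\partial_1,\partial_2)$ act on it. Write $F^*$ for the homogeneous part of top degree of a non-zero polynomial $F$ over $\F_p$. Let $N(A,B)$ be the space of all $g\in R$ such that $F^*(\partial)g=0$ for every $F$ vanishing on $A$, and $G^*(\xi)g=0$ for every $G$ vanishing on $B$. It is spanned by homogeneous elements.

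\begin{lemma}\label{degenerate}
If $A,B\subseteq\F_p^2$ are non-empty, then $\dim V(A,B)\leq\dim_{\F_p}N(A,B)$.
\end{lemma}

\begin{proof}
We work over $K(\varpi)$, where $\varpi^2=\pi$; the residue field is still $\F_p$. The map $f\mapsto(g_\alpha)$, where $g_\alpha:=\varpi^{-|\alpha|}c_\alpha$, embeds $V(A,B)$ in $K(\varpi)^{p^2}$. The integral vectors of the image form a saturated submodule, so their residues form a space of dimension $\dim V(A,B)$. It thus suffices to show that if $f\in V(A,B)$ has all $g_\alpha$ integral, then $g:=\sum\bar g_\alpha\xi^\alpha$ lies in $N(A,B)$.

For such an $f$ we have $v(c_\alpha)\geq|\alpha|/2$ and $v(M_\alpha)\geq-|\alpha|/2$ for all reduced $\alpha$. As $0\leq|\alpha|\leq2p-2$, it follows that
\begin{equation}\label{values}
v(f(x))\geq-(p-1)\quad\text{and}\quad v(\hat f(\xi))\geq0\qquad\text{for all }x,\xi.
\end{equation}
Let $\nu_\alpha$ be the residue of $\varpi^{|\alpha|}M_\alpha$. If $\alpha$ is reduced, then $\nu_\alpha=\alpha!\,\bar g_\alpha$ by Lemma \ref{gauss}. If it is not, then $M_\alpha=M_{\alpha'}$ for a reduced $\alpha'$ with $|\alpha'|<|\alpha|$, and so $\nu_\alpha=0$.

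Let $F$ vanish on $A$ and have degree $e$; note that $e\geq1$. Lift it to a polynomial $\sum F_\delta x^\delta$ of degree $e$ over $\Z_p$. The lift is divisible by $p$ at $[x]$ for each $x\in A$. By \eqref{values}, the quantity
$$ \sum_\delta F_\delta M_{\beta+\delta}=\sum_{x\in A}f(x)[x]^\beta\sum_\delta F_\delta[x]^\delta $$
is integral for every reduced $\beta$. Multiplying by $\varpi^{|\beta|+e}$ and taking residues gives $\sum_{|\delta|=e}\bar F_\delta\nu_{\beta+\delta}=0$. The left side is $\beta!$ times the coefficient of $\xi^\beta$ in $F^*(\partial)g$, so $F^*(\partial)g=0$.

Now let $G$ vanish on $B$ and have degree $e\geq1$, and lift it in the same way. By \eqref{values}, the function $\hat f(\xi)\sum G_\delta[\xi]^\delta$ has valuation at least $p-1$ everywhere. The same is then true of its coefficient of $[\xi]^\beta$, for each reduced $\beta$. This coefficient is the sum of $G_\delta c_\alpha$ over the pairs for which $[\xi]^{\delta+\alpha}=[\xi]^\beta$ identically. These pairs have $|\alpha|\geq|\beta|-e$, with equality exactly when $\delta+\alpha=\beta$ and $|\delta|=e$. Multiplying by $\varpi^{e-|\beta|}$, whose valuation exceeds $-(p-1)$, and taking residues gives
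$$ \sum_{\delta+\alpha=\beta,\ |\delta|=e}\bar G_\delta\bar g_\alpha=0. $$
Hence $G^*g=0$ in $R$.
\end{proof}

We next solve the equations which arise from lines. Choose a spanning vector $h_H$ for each one-dimensional subspace $H$ of $\F_p^2$, and put
$$ \lambda_H:=h_H\cdot\xi,\qquad D_H:=h_{H^\perp}\cdot\partial, $$
so that $D_H\lambda_H=0$. Up to scalars, the equation of a line parallel to $H$ has $F^*(\partial)=D_H$, and the equation of a line parallel to $H^\perp$ has $G^*=\lambda_H$. The linear bijection $\iota(g):=g(\partial)(\xi_1^{p-1}\xi_2^{p-1})$ of $R$ sends degree $m$ to degree $2p-2-m$. On monomials one checks that $\iota\xi_i=\partial_i\iota$ and $\iota\partial_i=-\xi_i\iota$ as operators, and therefore
\begin{equation}\label{swap}
\iota\lambda_H=D_{H^\perp}\iota,\qquad\iota D_H=-\lambda_{H^\perp}\iota.
\end{equation}

\begin{lemma}\label{count}
Let $a_H,b_H$ be non-negative integers whose sums $a,b$ satisfy $ab<p$ and $a+b\leq p$. Put $P:=\prod_HD_H^{a_H}$ and $Q:=\prod_H\lambda_H^{b_H}$. Then the space of $g\in R$ with $Pg=Qg=0$ has dimension at most $\sum_Ha_Hb_H$.
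\end{lemma}

\begin{proof}
Let $N_H$ be the common kernel of $D_H^{a_H}$ and $\lambda_H^{b_H}$. If $\lambda'$ is a linear form independent of $\lambda_H$, then $N_H$ has the basis $\lambda_H^{p-i}(\lambda')^j$ with $1\leq i\leq b_H$ and $0\leq j<a_H$. So it suffices to show that every non-zero homogeneous solution $g$ lies in $\sum_HN_H$. By \eqref{swap}, applying $\iota$ gives the same problem with $a_H$ and $b_{H^\perp}$ interchanged. We may therefore assume that $g$ has degree $m\leq p-1$, and regard it as an ordinary binary form. Since $g\neq0$, we have $a\geq1$ and $m+b\geq p$. Thus $m\geq a$, and $q:=p-m$ satisfies $1\leq q\leq b$.

We first use Sylvester's apolarity argument. The pairing $(F,g)\mapsto F(\partial)g$ is perfect on forms of any degree less than $p$. So if $\Phi$ is a form of degree at most $m$, the kernel of $\Phi(\partial)$ in degree $m$ is the annihilator of the multiples of $\Phi$. The multiples of a product of coprime forms are the common multiples of the factors. Taking annihilators, we can write $g=\sum g_H$, summed over the $H$ with $a_H\geq1$, where $g_H$ has degree $m$ and $D_H^{a_H}g_H=0$. The last condition says that $\lambda_H^{m-a_H+1}$ divides $g_H$.

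At most $a+b\leq p$ of the $p+1$ subspaces occur in $P$ or $Q$. After a linear change of variables and rescaling, we may thus assume that $\lambda_H=\xi_1-\theta_H\xi_2$ for each of them, with distinct $\theta_H\in\F_p$. The equation $Qg=0$ in $R$ means that $Qg=U_1\xi_1^p+U_2\xi_2^p$ for forms $U_1,U_2$ of degree $b-q$. Set $\xi_1=z$ and $\xi_2=1$, and define
$$ w_H:=\frac{g_H}{(z-\theta_H)^p}=\frac{g_H}{z^p-\theta_H}. $$
This rational function has degree at most $-q$. Its only possible pole is at $\theta_H$, of order at most $q+a_H-1\leq qa_H$. Our two expressions for $g$ give
$$ z^p\Big(\sum_Hw_H-\frac{U_1}Q\Big)=\sum_H\theta_Hw_H+\frac{U_2}Q. $$
Multiply by $Q\prod_H(z-\theta_H)^{qa_H}$. The left side becomes a polynomial divisible by $z^p$, and the right side becomes a polynomial of degree at most
$$ b+qa-q\leq b+b(a-1)=ab<p. $$
So both sides vanish, and $\sum_Hw_H=U_1/Q$. The pole of $w_H$ therefore has order at most $b_H$. In other words $\lambda_H^{p-b_H}$ divides $g_H$, and $g_H\in N_H$.
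\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $T:=(2p+1)/3$. As long as some line contains more than $T$ of the remaining points of $S$, add it to $\cL$ and delete those points. Let $S_0$ be the set which is left. Construct $\cM$ and $X_0$ from $X$ in the same way. Then
$$ |S|\geq aT+|S_0|,\qquad|X|\geq bT+|X_0|, $$
so \eqref{range} gives $a+b<p/3$ and $ab<p$. Moreover $r(S_0)$ and $r(X_0)$ are at most
$$ d:=p-2-a-b. $$
Indeed, otherwise Corollary \ref{rich} would apply to one of these sets with $\rho=p+1-a-b$, and would give
$$ |S|+|X|\geq(a+b)T+T(\rho-T)=\frac{(2p+1)(p+2)}9>\frac29p^2. $$

Let $A$ be the union of $S_0$ and the lines of $\cL$, and let $B$ be the union of $X_0$ and the lines of $\cM$. Let $a_H$ count the lines of $\cL$ parallel to $H$, let $b_H$ count the lines of $\cM$ parallel to $H^\perp$, and define $P,Q$ as in Lemma \ref{count}. We claim that $P$ and $Q$ annihilate $N(A,B)$.

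Let $g\in N(A,B)$ be non-zero and homogeneous of degree $m$. Since $r(S_0)\leq d$, every monomial $\Phi$ of degree $d+1$ is the top part of a polynomial vanishing on $S_0$. Multiplying that polynomial by the equations of the lines in $\cL$, we see that $\Phi(\partial)Pg=0$ for every such $\Phi$. Similarly $\Phi(\xi)Qg=0$. A non-zero homogeneous element of $R$ which is annihilated by all the $\Phi(\partial)$ has degree at most $d$, and one which is annihilated by all the $\Phi(\xi)$ has degree at least $2p-2-d$. Hence
$$ Pg\neq0\ \Longrightarrow\ m\leq p-2-b,\qquad\qquad Qg\neq0\ \Longrightarrow\ m\geq p+a. $$
If $Pg\neq0$, it follows that $Qg=0$, which is impossible because $m+b<p$. If $Qg\neq0$, it follows that $Pg=0$. By \eqref{swap}, a non-zero form of degree $a$ then annihilates $\iota(g)$, which has degree at most $p-2-a$; this is again impossible. The claim follows, and Lemmas \ref{degenerate} and \ref{count} give
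\begin{equation}\label{dim}
\dim V(A,B)\leq\sum_Ha_Hb_H.
\end{equation}

The right side of \eqref{dim} is the number of functions $\varphi_{\ell,\ell'}$ in (i), and all of these lie in $V(A,B)$. Write a linear combination of them as $\sum_{\ell\in\cL}f_\ell$, by collecting the terms with the same $\ell$. If $\ell$ is parallel to $H$, then $f_\ell$ is a combination of $b_H$ distinct characters of $\ell\cong\F_p$. If its coefficients are not all zero, then by \eqref{tao} it is non-zero at $p+1-b_H$ or more points. At most $a-a_H$ points of $\ell$ lie on other lines of $\cL$. So the whole combination is non-zero at no fewer than
\begin{equation}\label{private}
p+1-b_H-(a-a_H)\geq p+2-a-b>0
\end{equation}
points lying on $\ell$ and on no other line of $\cL$. In particular the $\varphi_{\ell,\ell'}$ are linearly independent. By \eqref{dim} they span $V(A,B)$, which contains $f$. This proves (i), and shows that $\cL$ covers $S$ and $\cM$ covers $X$.

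Each $\ell\in\cL$ contains more than $T>a$ points of $S$, so in the expansion of $f$ no $f_\ell$ is zero. Thus \eqref{private} proves (ii) for $S$, and the same argument applied to $\hat f$ proves it for $X$. We also see that $a_H\geq1$ if and only if $b_H\geq1$. Summing \eqref{private} gives
$$ |S|\geq a(p+1-a)-\sum_Ha_H(b_H-a_H). $$
If only one direction occurs, the last sum is $ab-a^2\leq ab-2a+1$. Otherwise $b_H-a_H\leq b-2$ for every direction which occurs, and the sum is at most $ab-2a$. Since $ab<p$, we get $|S|\geq a(p+1-a)-(p+2-2a)=(a-1)(p+2-a)$. The bound for $X$ is symmetric.
\end{proof}

We turn to consequences. Theorem \ref{main} and Lemma \ref{duality} show, for all $n$ and $p$, that $X$ supports a non-zero function $\F_p^n\to\F_p$ of degree at most $r(S)$. By the Schwartz--Zippel lemma, a non-zero complex polynomial with exponent set $E\subseteq\{0,\ldots,p-1\}^n$ therefore vanishes at no more than $r(E)p^{n-1}$ of the $n$-tuples of $p^{\rm th}$ roots of unity. For $|E|\leq p$, the bounds of \cite{tao} and \cite{meshulam} give this with $|E|-1$ in place of $r(E)$. One always has $r(E)\leq|E|-1$, and for fixed $n$ the interpolation degree can be of order $|E|^{1/n}$.

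Theorem \ref{structure} gives the following answers to the problems of Bir\'o and Lev.

\begin{corollary}\label{answers}
Let $p\geq5$, let $f:\F_p^2\to\C$ be non-zero, and let $1\leq k\leq p$ be an integer. Suppose that $|S|\leq|X|$ (otherwise interchange the two sets).
\begin{itemize}
\item[(a)] In the range \eqref{range}, the inequality \eqref{bl} holds unless $S$ is covered by at most $\min(k,p+1-k)$ lines, each containing more than $2p/3$ points of $S$.
\item[(b)] If $0<\varepsilon<1$, $|S|\leq(1-\varepsilon)kp$, and $S$ is not covered by fewer than $k$ lines, then $|X|\geq\varepsilon p^2/(9k)$.
\item[(c)] If $|S||X|\leq Cp^2$, then $S$ is covered by at most $9C$ lines.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Put $\kappa:=\min(k,p+1-k)$. If \eqref{bl} fails, then $|S|<\kappa(p+1-\kappa)$. The function $t(p+1-t)$ increases for $t\leq(p+1)/2$, so Theorem \ref{structure}(iii) gives $a-1<\kappa$.

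(b) If the first condition in \eqref{range} fails then $|X|>p^2/9$, and if the second fails then $|X|>4p^2/(9k)$. If both hold, then $a\geq k$, and Theorem \ref{structure}(ii) gives $k(p+2-a-b)\leq(1-\varepsilon)kp$. Hence $a+b>\varepsilon p$, and by (ii) again $2|X|\geq|S|+|X|>\frac23\varepsilon p^2$.

(c) Note that $C\geq1$. If the first condition in \eqref{range} fails, then $|S|<9C$. If the second fails, then $p<9C/4$, and $p$ lines cover the plane. If both hold, then $a\leq3|S|/(2p)\leq\frac32\sqrt C$.
\end{proof}

Part (b) raises the exponents $3/2$ and $4/3$ of \cite{bl} to the optimal value $2$, and does so for every $k$. The linear dependence on $C$ in (c) is also optimal, as one sees by taking $S$ to consist of $\lfloor C\rfloor$ points of a conic.

In (a) the words ``at most'' cannot be replaced by ``fewer than'', as was tentatively suggested in \cite{bl}. Let $p>104$, and choose a function $\psi$ on $\F_p$ with exactly four frequencies and with zero set $\{2,3,4\}$, which is possible by \cite{tao}. Put
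$$ f(x):=\psi(x_1)\big(1_{\{0,1,2\}}(x_2)-1_{\{0,1\}}(x_1)\big). $$
Then $|S|=3(p-5)+2(p-3)=5p-21$, and $X$ lies in four vertical lines and one horizontal line, so \eqref{range} holds. Each support has at least $p-5$ points on each of five lines, so neither is covered by four lines. But for $k=5$ the left side of \eqref{bl} is at most $p+\frac45+\frac{20}{p-4}<p+1$.

Without a restriction on the range, the conjecture fails by a constant factor. In the example \eqref{conic}, neither support is covered by fewer than $(p+1)/2$ lines, because $S$ has no three collinear points and $|X|>p(p-1)/2$. The left side of \eqref{bl} is
$$ (p+1)\Big(\frac1k+\frac{p-1}{2(p+1-k)}\Big). $$
This is less than $p+1$ for $k=3$ and every $p\geq7$, and it is $(\frac12+o(1))p$ for $k=\lfloor\sqrt p\rfloor$. For large $p$ the same example disproves the inequality $\sqrt{|S|}+\sqrt{|X|}\geq p+1$, proposed in \cite{bl} for supports not covered by fewer than $p/2$ lines.

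Finally we consider the constants in \eqref{range}. Let $\langle t\rangle$ be the integer of least absolute value representing $t\in\F_p$, and take
$$ f(x):=\langle x_1\rangle+\langle x_2\rangle-\langle x_1+x_2\rangle, $$
a balanced form of a function used by Kiss and Somlai \cite{ks}. Here $|S|=(p^2-1)/4$, and $X$ lies in three lines through the origin. Thus $|S|+|X|=(\frac14+o(1))p^2$ and $|S||X|<\frac34p^3$. If the conclusion of Theorem \ref{structure} held, then by (ii) every line of $\cM$ would be one of these three. By (i) we would have $f(x)=u_1(x_1)+u_2(x_2)+u_3(x_1+x_2)$, with each $u_i$ supported on fewer than $p/3$ points. Comparing transforms on the axis $\xi_2=0$ shows that $u_1(t)-\langle t\rangle$ is constant, so $u_1$ has at most one zero, a contradiction.

It is natural to ask whether the conclusions (i) and (ii) follow from a hypothesis $|S|+|X|\leq cp^2$ alone, for some absolute constant $c>0$. We have not been able to decide this. The last example shows that $c$ could not exceed $\frac14$, and our proof uses the bound on $|S||X|$ only to ensure that $ab<p$.

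\section{Acknowledgements}

The starting point of this paper is Tao's note \cite{tao}, and the problems in the plane are those of Bir\'o and Lev \cite{bl}. Lemmas \ref{duality}, \ref{gauss}, \ref{curve} and \ref{cb} are forms of known results, credited above, and their proofs are included for the convenience of the reader.

\end{document}
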